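\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rb}{\overline{\R^3}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Genus $g$ Julia sets from a twisted ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Fletcher, Stoertz and Vellis provides, for every $g\geq 1$, a uniformly quasiregular mapping of the $3$-sphere whose Julia set is a Cantor set of genus $g$, with local genus $g$ at each point. We give a short new proof. The Cantor set is generated by the preimages of a single twisted ladder under an explicit map built from three winding maps. No chain of handlebodies has to be positioned by hand, and no extension theorem for branched coverings is needed.
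\end{abstract}

\maketitle

\section{Introduction}

If the critical orbit of a quadratic polynomial escapes, then its Julia set is a Cantor set. Topologically there is no more to say, since any two planar Cantor sets are equivalently embedded. In dimension three, where uniformly quasiregular (UQR) mappings play the part of rational maps, a Cantor set may be wild. The genus of \v{Z}eljko \cite{Z} measures this wildness by the number of handles needed to enclose the set in small disjoint handlebodies.

The Julia sets in the original examples of Iwaniec and Martin \cite{IM} are Cantor sets of genus zero. Fletcher and Wu \cite{FW} realized an Antoine's necklace, which has genus one, and Fletcher and Stoertz \cite{FS} reached genus two. The general case is due to Fletcher, Stoertz and Vellis, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{FSV}}]\label{thm:main}
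Let $g\geq 1$ be an integer. There is a UQR map $f:\Rb\to\Rb$ whose Julia set is a Cantor set of genus $g$ and has local genus $g$ at every one of its points.
\end{theorem}

The only earlier proof known to us is that of \cite{FSV}; see \cite{FV} for a recent survey. That proof begins with the Cantor set. Similar copies of a ladder are placed at explicit positions, and their mutual distances are checked case by case. A map is then fitted to this configuration. This takes a sequence of foldings governed by the arithmetic of $g$, a bi-Lipschitz deformation based on a theorem of V\"ais\"al\"a \cite{V}, UQR power maps of suitable degrees, and the extension theorem of Berstein and Edmonds \cite{BE}. The last of these is also used in \cite{FW,FS}. Nicks \cite{N} has recently given an elementary construction of Cantor Julia sets, but those sets are defined by balls and have genus zero.

We begin with the map instead. One formula, valid for all $g$, defines a branched covering under which a twisted ladder lifts to a chain of small, linked ladders. These are not similar to the original ladder, and they do not need to be. It is enough that the map be a similarity on the \emph{second} generation of handlebodies, and this is arranged with cutoff functions and Taylor's formula. The proof uses only textbook topology and the basic properties of quasiregular maps. The example in \cite{FSV} has two features beyond Theorem \ref{thm:main} which we do not claim for ours: its Julia set is exactly self-similar, and its map is of polynomial type.

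Several ideas are borrowed. Ladders that link cell by cell come from \cite{FSV}, as does the plan of bounding the genus by an induction from fine scales to coarse ones. We carry out that induction in homology. Folding a necklace by a winding map and a half-turn is the method of \cite{FW}, and equation \eqref{eq:E} imitates the definition of Mayer's power maps \cite{May}. The last step is a conformal trap in the sense of \cite{IM,Mar}.

Section \ref{sec:prelim} contains the definitions and two standard facts from differential topology. The Cantor set is built in Section \ref{sec:construction}, and its genus is computed in Section \ref{sec:genus}. In Section \ref{sec:julia} we show that it is a Julia set.

\section{Preliminaries}\label{sec:prelim}

We write $\Rb=\R^3\cup\{\infty\}$ and $\Sph^2$ for the unit sphere in $\R^3$. Embeddings and diffeomorphisms are understood to be smooth and orientation preserving. Homology has integer coefficients.

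\subsection{UQR mappings}

A continuous map $f$ in $W^{1,3}_{\mathrm{loc}}$ is \emph{$K$-quasiregular} if
\[ K^{-1}\max_{|u|=1}|Df(x)u|^3\leq \det Df(x)\leq K\min_{|u|=1}|Df(x)u|^3 \]
almost everywhere; near $\infty$ one uses M\"obius charts. The least such $K$ is written $K(f)$, and $K(f_1\circ f_2)\leq K(f_1)K(f_2)$; see \cite{R}. A map $f:\Rb\to\Rb$ is \emph{UQR} if $\sup_n K(f^n)<\infty$. Its \emph{Julia set} $J(f)$ consists of the points with no neighborhood on which the iterates form a normal family.

\subsection{The genus of a Cantor set}

A \emph{defining sequence} for a Cantor set $X\subset\R^3$ is a sequence $(M_i)$ of finite disjoint unions of polyhedral handlebodies with $M_{i+1}\subset\inte M_i$ and $\bigcap_i M_i=X$. The \emph{genus} $g(X)$ is the least $n$ for which there is a defining sequence all of whose handlebodies have genus at most $n$. The \emph{local genus} $g_x(X)$ at $x\in X$ is defined in the same way, with the bound imposed only on the handlebodies containing $x$; see \cite{Z}. Thus $g_x(X)\leq g(X)$.

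Two disjoint handlebodies $T_1,T_2\subset\R^3$ of genus $g$ will be called \emph{fully linked} if the linking number pairing $\lk:H_1(T_1)\times H_1(T_2)\to\Z$ is nondegenerate.

\subsection{Two facts from differential topology}

We need the disk theorem and the isotopy extension theorem.

\begin{theorem}[{\cite[Chapter 8, Theorems 3.1 and 1.4]{H}}]\label{thm:dt}
\leavevmode
\begin{enumerate}[(i)]
\item If $i_1,i_2$ are embeddings of a closed $3$-ball into a connected open set $O\subset\Rb$, then $i_2=\kappa\circ i_1$ for some diffeomorphism $\kappa$ with compact support in $O$.
\item Let $\Gamma$ be a compact subset of an open set $O\subset \R^3$. Let $(k_s)_{0\leq s\leq1}$ be a smooth family of embeddings of a neighborhood of $\Gamma$ into $O$, with $k_0$ the inclusion. Then some diffeomorphism with compact support in $O$ agrees with $k_1$ near $\Gamma$.
\end{enumerate}
\end{theorem}

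By (i), the closure of the complement of an embedded closed ball in $\Rb$ is again such a ball.

\section{Construction of the Cantor set}\label{sec:construction}

Fix $g\geq1$ and put $d=g+1$. Let $Z$ be the $x_3$-axis, let $(\rho,\theta,x_3)$ be cylindrical coordinates about $Z$, and let $R$ be the ray $\{(x_1,0,0):x_1\leq0\}$.

\subsection{A twisted ladder}\label{sec:ladder}

Let $\Gamma\subset\Sph^2$ be the union of the $d$ meridians $\theta\in\frac{2\pi}{d}\Z$, each of which joins the two poles. Let $T$ be a thin smooth regular neighborhood of $\Gamma$.

Write $I$ for the meridian $\theta=0$ and $\gamma$ for the arc $I\cap\{|x_3|\leq\frac12\}$. The set
\[ \Lambda_0=\bigcup_{k=1}^{d}k\gamma\ \cup\bigcup_{1\leq r\leq d} r\,\partial\gamma \]
is a planar ladder with $d$ rungs and two radial rails. Choose a diffeomorphism $\sigma$ of $\Rb$ which rotates each sphere $|x|=r$ about $Z$, through the angle $4\pi d r$ when $1\leq r\leq d$. Our twisted ladder is $\Lambda=\sigma(\Lambda_0)$. It has the same rungs as $\Lambda_0$, but each rail makes $2d$ turns about $Z$ between consecutive rungs.

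The ladder $\Lambda$ misses $Z\cup R$. Let $T'$ be a thin smooth regular neighborhood of $\Lambda$ which also misses $Z\cup R$. Since $\R^3\setminus R$ is diffeomorphic to $\R^3$, we may fix an embedded closed ball $\Omega\subset\R^3\setminus R$ with $T'\subset\inte\Omega$.

Each of the graphs $\Gamma$ and $\Lambda_0$ lies in a round $2$-sphere of $\Rb$ and cuts it into $d$ disks. A regular neighborhood of either is obtained by thickening that sphere with $d$ holes, so it is a standard unknotted handlebody of genus $g$. Hence there is a diffeomorphism $G$ of $\Rb$ with
\[ G(T')=T. \]

\subsection{A folding map}

Let $N\geq2$ be an integer, to be chosen large. Nothing in \S\ref{sec:ladder} depends on $N$. The letter $C$ will denote various constants which are also independent of $N$.

Let $W_s(\rho,\theta,x_3)=(\rho,s\theta,x_3)$ be the winding map about $Z$. The map
\[ \Psi(\alpha,y,t)=\frac{\exp t}{\sqrt{1+y^2}}\,(\sin\alpha,\ y,\ \cos\alpha) \]
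is the universal covering of the complement of the $x_2$-axis. Define $E$ by
\begin{equation}\label{eq:E}
E(\Psi(u))=\Psi(Nu),\qquad u\in\R^3.
\end{equation}
In other words, $E$ is the $N$-fold winding map about the $x_2$-axis followed by $x\mapsto|x|^Nx^*/|x^*|$, where $x^*=(x_1,Nx_2,x_3)$. This description extends $E$ to $\Rb$. Our folding map is
\[ P=W_2\circ E\circ W_{d/2}:\Rb\to\Rb. \]
When $d$ is odd, $W_{d/2}$ is defined only up to the half-turn about $Z$. That half-turn corresponds to $(\alpha,y,t)\mapsto(-\alpha,-y,t)$, so it commutes with $E$, and it is then absorbed by $W_2$. Thus $P$ is well defined for every $d$.

We have $P(r\xi)=r^Np(\xi)$ for $r>0$ and $\xi\in\Sph^2$, where $p:\Sph^2\to\Sph^2$ is a Lipschitz branched covering. Off a finite set, $p$ is a local diffeomorphism with $Dp$ and $(Dp)^{-1}$ bounded, because this holds for each of the three factors. Therefore $P$ is quasiregular. The branch values of $p$ are among the two poles and $(-1,0,0)$, so $P$ is a smooth covering over $\R^3\setminus(Z\cup R)$.

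The preimage $W_2^{-1}(I)$ is the great circle $\{\Psi(\alpha,0,0):\alpha\in\R\}$. This circle is its own preimage under $E$, which acts on it by $\alpha\mapsto N\alpha$. It follows that
\[ p^{-1}(I)=\Gamma, \]
and that the preimages of the poles cut each meridian of $\Gamma$ into $N$ arcs of length $\pi/N$, each mapped homeomorphically onto $I$. We call these points \emph{vertices} and these arcs \emph{edges}, and write $\E$ for the set of edges. The valence $n_v$ of a vertex $v$ is $d$ if $v$ is a pole, and $2$ otherwise.

\subsection{A chain of ladders}

We describe the preimage of $T'$, first topologically and then metrically.

\begin{lemma}\label{lem:lift}
The set $P^{-1}(T')$ has one component $T_e$ for each $e\in\E$. This component meets $e$ and is mapped diffeomorphically onto $T'$. If two distinct edges $e,e'$ share a vertex, then $T_e$ and $T_{e'}$ are fully linked.
\end{lemma}

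\begin{proof}
Use coordinates $(\xi,r)\in\Sph^2\times(0,\infty)$, where $\xi=x/|x|$, with $r=|x|^N$ in the domain and $r=|x|$ in the range. Then $P=p\times\mathrm{id}$.

The caps $\Sph^2\cap\{\pm x_3\geq\frac12\}$ contain no branch values except the poles. Their preimages are therefore disjoint closed disks $\Delta_v$, one about each vertex $v$, and $p|\Delta_v$ is topologically the map $z\mapsto z^{n_v}$. The preimage of $\gamma$ consists of one arc $\gamma_e$ in each edge $e$, joining the disks at the two ends of $e$.

Between consecutive rungs, a rail of $\Lambda$ runs $2d$ times around the boundary of a cap. A lift of it runs $2d/n_v$ times around some $\partial\Delta_v$. This number is an integer, so a lift which starts on $\gamma_e\times\{k\}$ ends on $\gamma_e\times\{k+1\}$. Hence $P^{-1}(\Lambda)$ is a disjoint union of ladders $\Lambda_e$, with rungs $\gamma_e\times\{1,\dots,d\}$, each mapped homeomorphically onto $\Lambda$. Since $P$ is a covering over $T'$ and $T'$ deformation retracts to $\Lambda$, the first two assertions follow.

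For $1\leq k\leq g$, let $\lambda_{e,k}$ be the loop $\Lambda_e\cap\{k\leq r\leq k+1\}$. These loops form a basis of $H_1(T_e)$. Suppose that $e\neq e'$ share the vertex $v$. If $k\neq l$, then the inner of the loops $\lambda_{e,k}$ and $\lambda_{e',l}$ shrinks radially to the origin without meeting the outer one. Their linking number is therefore zero.

Now let $k=l$. Since $N\geq2$, the other endpoints of $e$ and $e'$ are different. If $u$ is one of them, the cylinder $\Delta_u\times[k,k+1]$ meets only one of the two loops, so the rail in it can be made radial without changing the linking number. If the two rails in $\Delta_v\times[k,k+1]$ were radial as well, the loops would bound the disjoint disks $\gamma_e\times[k,k+1]$ and $\gamma_{e'}\times[k,k+1]$. Instead, these two rails make $2d/n_v$ full twists about each other, so $\lk(\lambda_{e,k},\lambda_{e',k})=\pm2d/n_v$. The linking matrix is thus diagonal with nonzero diagonal entries.
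\end{proof}

Let $\psi_e:T\to T_e$ be the inverse of $G\circ P|T_e$.

\begin{lemma}\label{lem:est}
There is $L\geq1$, independent of $N$, such that:
\begin{enumerate}[(i)]
\item $P^{-1}(\Omega)$ lies within distance $L/N$ of $\Gamma$;
\item each map $h=N\psi_e$ satisfies
\begin{equation}\label{eq:bounds}
|Dh|\leq L,\qquad |(Dh)^{-1}|\leq L,\qquad |D^2h|\leq L\qquad\text{on }T;
\end{equation}
\item if $v$ is an endpoint of $e$, then $e\cup T_e$ lies in the open ball $Q_v=B(v,L/N)$;
\item $\dist(T_e,T_{e'})\geq1/(LN)$ whenever $e\neq e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi=W_2\circ\Psi$ is independent of $N$ and periodic in $\alpha$. By \eqref{eq:E}, for $A\subset\R^3\setminus R$ we have
\[ P^{-1}(A)=W_{d/2}^{-1}\big(\Psi(N^{-1}\Phi^{-1}(A))\big). \]
The coordinates $y$ and $t$ are bounded on $\Phi^{-1}(\Omega)$. So $\Psi(N^{-1}\Phi^{-1}(\Omega))$ lies within $C/N$ of the circle $W_2^{-1}(I)$. As $W_{d/2}$ does not shorten paths, (i) follows.

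For (ii), write locally $h=N\omega(\eta/N)$, where $\eta$ is a branch of $\Phi^{-1}\circ G^{-1}$ and $\omega$ is a branch of $W_{d/2}^{-1}\circ\Psi$. The set $\Phi^{-1}(T')$ is compact modulo the period. It misses the lines $\Psi^{-1}(Z)=\{\alpha\in\pi\Z,\ y=0\}$, off which $\Phi$ is a local diffeomorphism. This has two consequences. First, $D\eta$, $(D\eta)^{-1}$ and $D^2\eta$ are bounded by $C$. Second, $\eta/N$ stays at distance at least $1/(CN)$ from those lines, and so $\Psi(\eta/N)$ stays at distance at least $1/(CN)$ from $Z$.

A branch of $W_{d/2}^{-1}$ has singular values $1,1,2/d$, and its second derivative is at most $C/\rho$. Thus, at the points $\eta/N$, both $D\omega$ and $(D\omega)^{-1}$ are bounded by $C$, while $|D^2\omega|\leq CN$. Now (ii) follows from
\[ Dh=D\omega\,D\eta,\qquad |D^2h|\leq N^{-1}|D^2\omega|\,|D\eta|^2+|D\omega|\,|D^2\eta|. \]
In particular $\diam T_e\leq C/N$. This gives (iii), since $T_e$ meets $e$.

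Finally, fix a slightly thicker regular neighborhood $T''$ of $\Lambda$, with $T'\subset\inte T''$ and $T''\cap(Z\cup R)=\emptyset$. The preceding arguments also apply to $T''$. Thus $T_e$ and $T_{e'}$ lie in different components of $P^{-1}(T'')$, and $|DP|\leq CN$ on that set. A path from $T_e$ to $T_{e'}$ has an initial part in $P^{-1}(T'')$ whose image joins $T'$ to $\partial T''$. Its length is therefore at least $1/(CN)$.
\end{proof}

\subsection{Straightening the inverse branches}

We next alter the maps $\psi_e$ while keeping their images fixed. By a \emph{correction} of an embedding $h:T\to\R^3$ we mean a smooth map $\tilde h:T\to\R^3$ which has positive Jacobian and equals $h$ near $\partial T$. In this case $\tilde h\circ h^{-1}$, extended by the identity, is a proper local diffeomorphism of $\R^3$, and hence a diffeomorphism. So a correction of $h$ is an embedding with image $h(T)$.

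The first step is a variant of the usual proof that tubular neighborhoods are unique.

\begin{lemma}\label{lem:conformal}
Let $h:T\to\R^3$ be an embedding and let $O\subset\inte T$ be an open neighborhood of $\Gamma$. Then $h$ has a correction which equals $h$ outside a compact subset of $O$ and has conformal derivative at every point of $\Gamma$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:dt}(i), after precomposing $h$ with a diffeomorphism supported near the poles, we may assume that $h$ is a translation near each pole.

Along each meridian of $\Gamma$, choose a smooth orthonormal frame whose first vector is tangent. The Gram--Schmidt process gives a unique linear map $A_x$ which fixes the tangent vector at $x$, is upper triangular with positive diagonal in this frame, and makes $Dh(x)A_x$ conformal. It depends smoothly on $x$ and is the identity near the poles. For small vectors $u$ normal to the meridian at $x$, put
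\[ k_s(x+u)=x+(1-s)u+sA_xu,\qquad 0\leq s\leq1, \]
and let $k_s$ be the identity near the poles. Each $k_s$ fixes $\Gamma$ pointwise, and its derivative $(1-s)\mathrm{id}+sA_x$ at $x\in\Gamma$ has positive determinant. By compactness, all the $k_s$ are embeddings on one neighborhood of $\Gamma$. Theorem \ref{thm:dt}(ii) gives a diffeomorphism $k$, compactly supported in $O$, which equals $k_1$ near $\Gamma$. The required correction is $h\circ k$.
\end{proof}

\begin{lemma}\label{lem:straight}
If $N$ is large enough, then every $\psi_e$ has a correction $\phi_e$ with the following property: near each $T_{e'}$, $e'\in\E$, the map $\phi_e$ is a similarity of ratio at most $\frac12$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ on $T$ which vanishes near $\partial T$ and equals $1$ on an open neighborhood $O$ of $\Gamma$. Take $N$ so large that the closed $2L/N$-neighborhood of $\Gamma$ lies in $O$.

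By the Arzel\`a--Ascoli theorem, the embeddings satisfying \eqref{eq:bounds} form a totally bounded family in $C^1(T)$, modulo translations. So there is a finite set $\mathcal H$ of embeddings, independent of $N$, such that each $h=N\psi_e$ satisfies, after a translation,
\[ |D(\chi(h_0-h))|<1/L\qquad\text{for some }h_0\in\mathcal H. \]
Then $h+\chi(h_0-h)$ is a correction of $h$ which equals $h_0$ on $O$. For each $h_0\in\mathcal H$, fix a correction $h_1$ as in Lemma \ref{lem:conformal}. There are finitely many maps $h_1$, and they do not depend on $N$.

By Lemma \ref{lem:est}(iii) and (iv), there are smooth functions $\chi_{e'}:\R^3\to[0,1]$, $e'\in\E$, with disjoint supports and $|D\chi_{e'}|\leq CN$, such that $\chi_{e'}$ equals $1$ near $T_{e'}$ and is supported in $B(v,2L/N)$ for an endpoint $v$ of $e'$. Let $\ell_{e'}$ be the first order Taylor polynomial of $h_1$ at $v$. Since $v\in\Gamma$, it is a similarity, of ratio at most $C$. Put
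\[ h_2=h_1+\sum_{e'\in\E}\chi_{e'}(\ell_{e'}-h_1). \]
On the support of $\chi_{e'}$ we have $|\ell_{e'}-h_1|\leq C/N^2$ and $|D(\ell_{e'}-h_1)|\leq C/N$. Hence $|Dh_2-Dh_1|\leq C/N$, and $h_2$ has positive Jacobian when $N$ is large.

The map equal to $h_2$ on $O$ and to $h+\chi(h_0-h)$ elsewhere is now a correction of $h$, and it equals $\ell_{e'}$ near $T_{e'}$. Undoing the translation and dividing by $N$ gives $\phi_e$, whose similarity ratios are at most $C/N\leq\frac12$.
\end{proof}

\subsection{The Cantor set}

Fix $N$ as in the proof of Lemma \ref{lem:straight}. In particular, $P^{-1}(\Omega)$ and all the balls $Q_v$ lie in $\inte T$. For a word $w=e_1\cdots e_n$ in the alphabet $\E$, put $\phi_w=\phi_{e_1}\circ\cdots\circ\phi_{e_n}$ and $T_w=\phi_w(T)$. The empty word gives $T$ itself. Define
\[ X_n=\bigcup_{|w|=n}T_w,\qquad X=\bigcap_{n\geq0}X_n. \]
The handlebodies $T_{we}$, $e\in\E$, are disjoint and lie in $\inte T_w$. By Lemma \ref{lem:straight}, $\diam T_w\leq2^{1-|w|}\diam T$. Therefore $X$ is a Cantor set.

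\section{Computing the genus}\label{sec:genus}

This section establishes the topological half of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:genus}
We have $g(X)=g$, and $g_x(X)=g$ for all $x\in X$.
\end{proposition}

The lower bound rests on the fact that surfaces spanning two linked cycles must meet along a path from one cycle to the other.

\begin{lemma}\label{lem:path}
Let $U,Q\subset\R^3$ be open, and let $Y\subset U\cap Q$ and $Y'\subset Q$ be disjoint connected open sets. Suppose that a $1$-cycle $a$ in $Y$ bounds in $U$, that a $1$-cycle $b$ in $Y'$ bounds in $Q$, and that $\lk(a,b)\neq0$. Then a path in $U\cap Q$ joins $Y$ to $Y'$.
\end{lemma}

\begin{proof}
As all the sets are open, we may assume that $a=\partial\Sigma_a$ and $b=\partial\Sigma_b$ for polyhedral $2$-chains $\Sigma_a$ in $U$ and $\Sigma_b$ in $Q$ in general position. Their intersection is a $1$-chain in $U\cap Q$ with boundary $\pm(a\cap\Sigma_b)\pm(\Sigma_a\cap b)$. Consider the part of this chain in the component of $U\cap Q$ containing $Y$. The coefficients of its boundary sum to zero. All of $a\cap\Sigma_b$ lies in this component and contributes $\pm\lk(a,b)\neq0$ to the sum. So the component also contains a point of $b$.
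\end{proof}

\begin{lemma}\label{lem:separate}
Let $S$ be the boundary of a polyhedral handlebody of genus $m<g$. If $S\cap X=\emptyset$, then $X$ lies in one component of $\R^3\setminus S$.
\end{lemma}

\begin{proof}
We prove the following claim for every word $w$. The empty word gives the lemma.

\smallskip
\noindent\textbf{Claim:} Some component $Y_w$ of $(\inte T_w)\setminus S$ contains $X\cap T_w$, and the map $H_1(Y_w)\to H_1(T_w)$ is onto.
\smallskip

All sufficiently long words satisfy $T_w\cap S=\emptyset$, and then $Y_w=\inte T_w$ will do. It thus suffices to deduce the claim for $w$ from the claim for all the words $we$, $e\in\E$.

Let $e\neq e'$ share a vertex $v$. The open set $Q=\phi_w(Q_v)$ is homeomorphic to a ball and contains $T_{we}\cup T_{we'}$. Linking numbers of cycles in $Q_v$ can be computed as intersection numbers inside $Q_v$, so $\phi_w$ preserves them. By Lemma \ref{lem:lift}, $T_{we}$ and $T_{we'}$ are fully linked.

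Let $U$ be the component of $\R^3\setminus S$ containing $Y_{we}$. Then $H_1(U)\cong\Z^m$; for the unbounded component this is Alexander duality. Choose $g$ cycles in $Y_{we}$ which form a basis of $H_1(T_{we})$. Since $m<g$, some nontrivial integer combination $a$ of them bounds in $U$. By full linking and the claim for $we'$, there is a cycle $b$ in $Y_{we'}$ with $\lk(a,b)\neq0$, and $b$ bounds in $Q$. Lemma \ref{lem:path} shows that
\begin{equation}\label{eq:join}
Y_{we}\text{ and }Y_{we'}\text{ lie in the same component of }\phi_w(Q_v)\setminus S.
\end{equation}
As $\Gamma$ is connected, all the sets $Y_{we}$ lie in a single component $Y_w$ of $(\inte T_w)\setminus S$. This component contains $X\cap T_w$.

The group $H_1(T)$ is generated by simple cycles of edges in $\Gamma$. Let $e_1,\dots,e_n$ be such a cycle, with $v_i$ the common vertex of $e_i$ and $e_{i+1}$, indices being taken modulo $n$. Pick $y_i\in\phi_w^{-1}(Y_{we_i})$. By \eqref{eq:join}, we can join $y_i$ to $y_{i+1}$ inside $Q_{v_i}\cap\phi_w^{-1}(Y_w)$. The arc of the cycle from the midpoint of $e_i$ through $v_i$ to the midpoint of $e_{i+1}$ lies in the same convex set $Q_{v_i}\subset T$. So the resulting loop in $\phi_w^{-1}(Y_w)$ is homotopic in $T$ to the given cycle, along straight lines. Hence $H_1(Y_w)\to H_1(T_w)$ is onto.
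\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus}]
The smooth surfaces $\partial T_w$ have pairwise disjoint tubular neighborhoods which miss $X$. Inside each neighborhood, move the surface by a small ambient isotopy to a polyhedral approximation; see \cite[Chapter II]{Mu}. This turns $(X_n)$ into a defining sequence of handlebodies of genus $g$, so $g(X)\leq g$.

Now take any defining sequence $(M_i)$ and any $x\in X$, and let $M_i^x$ be the component of $M_i$ containing $x$. The intersection $\bigcap_iM_i^x$ is a connected subset of $X$, so it equals $\{x\}$. For large $i$, therefore, the surface $\partial M_i^x$ misses $X$ and has points of $X$ on both sides. By Lemma \ref{lem:separate}, $M_i^x$ has genus at least $g$. Thus $g\leq g_x(X)\leq g(X)\leq g$.
\end{proof}

\section{A UQR map with Julia set $X$}\label{sec:julia}

\subsection{A conformal trap}

Define $F:\Rb\to\Rb$ to be $\phi_e^{-1}$ on each $T_e$, and $G\circ P$ elsewhere. Since $\phi_e$ is a correction of $\psi_e$, the map $F$ is $G\circ P$ precomposed with a diffeomorphism. It is therefore quasiregular, and $F^{-1}(T)=X_1$. It remains to control the dynamics on the connected open set $V=\Rb\setminus T$.

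\begin{lemma}\label{lem:trap}
There are a closed round ball $B_0\subset V\cap\R^3$ and a diffeomorphism $\kappa$ with compact support in $V$ such that $f=\kappa\circ F$ maps $V$ into $\inte B_0$, and $f|B_0$ is the homothety of ratio $\frac12$ about the center of $B_0$.
\end{lemma}

\begin{proof}
The set $B_1=\Rb\setminus\inte G(\Omega)$ is an embedded closed ball in $V$. Since $P^{-1}(\Omega)\subset T$, we have $F(V)\subset\inte B_1$. Let $B_0\subset V\cap\R^3$ be any closed round ball on which $F$ is an embedding.

By Theorem \ref{thm:dt}(i), some diffeomorphism $\kappa_1$ with compact support in $V$ maps $B_1$ onto $B_0$. Then $\kappa_1\circ F|B_0$ and the homothety are two embeddings of $B_0$ into $\inte B_0$. By the same theorem, a diffeomorphism $\kappa_2$ with compact support in $\inte B_0$ carries the first to the second. Take $\kappa=\kappa_2\circ\kappa_1$.
\end{proof}

\subsection{The dynamics}

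\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the quasiregular map of Lemma \ref{lem:trap}. As $\kappa$ fixes $T$ pointwise, we have $f^{-1}(T)=X_1$ and $f=\phi_e^{-1}$ on $T_e$. Hence $f^{-n}(T)=X_n$ for all $n$.

By Lemmas \ref{lem:straight} and \ref{lem:trap}, $f$ is a similarity near each point of $X_2\cup\inte B_0$. On the rest of the sphere it acts as follows:
\[ X_1\setminus X_2\ \longrightarrow\ X_0\setminus X_1\ \longrightarrow\ V\ \longrightarrow\ \inte B_0. \]
Since $\inte B_0$ is mapped into itself, an orbit lies outside $X_2\cup\inte B_0$ at most three times. So, near any point, $f^n$ is a composition of similarities and at most three restrictions of $f$. Consequently $K(f^n)\leq K(f)^3$ for all $n$, and $f$ is UQR.

If $x\notin X$, then some iterate maps a neighborhood of $x$ into $V$. On that neighborhood the iterates converge uniformly to the center of $B_0$, so $x\notin J(f)$. If $x\in X$, then the orbit of $x$ stays in $X$, while points arbitrarily close to $x$ have orbits converging to the center of $B_0$. The iterates are then not equicontinuous at $x$, so $x\in J(f)$. Thus $J(f)=X$, and Proposition \ref{prop:genus} completes the proof.
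\end{proof}

\begin{thebibliography}{FSV}

\bibitem[BE]{BE} I. Berstein and A. L. Edmonds, \emph{On the construction of branched coverings of low-dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{247} (1979), 87--124.

\bibitem[FS]{FS} A. Fletcher and D. Stoertz, \emph{Genus $2$ Cantor sets}, Pacific J. Math. \textbf{321} (2022), 283--307.

\bibitem[FSV]{FSV} A. Fletcher, D. Stoertz and V. Vellis, \emph{Genus $g$ Cantor sets and germane Julia sets}, arXiv:2210.06619.

\bibitem[FV]{FV} A. Fletcher and V. Vellis, \emph{Cantor Julia sets}, arXiv:2612.23496.

\bibitem[FW]{FW} A. Fletcher and J.-M. Wu, \emph{Julia sets and wild Cantor sets}, Geom. Dedicata \textbf{174} (2015), 169--176.

\bibitem[H]{H} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[IM]{IM} T. Iwaniec and G. Martin, \emph{Quasiregular semigroups}, Ann. Acad. Sci. Fenn. Math. \textbf{21} (1996), 241--254.

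\bibitem[Mar]{Mar} G. J. Martin, \emph{Branch sets of uniformly quasiregular maps}, Conform. Geom. Dyn. \textbf{1} (1997), 24--27.

\bibitem[May]{May} V. Mayer, \emph{Uniformly quasiregular mappings of Latt\`es type}, Conform. Geom. Dyn. \textbf{1} (1997), 104--111.

\bibitem[Mu]{Mu} J. R. Munkres, \emph{Elementary differential topology}, Annals of Mathematics Studies 54, Princeton University Press, 1966.

\bibitem[N]{N} D. A. Nicks, \emph{Uniformly quasiregular maps of $\R^n$ with Cantor Julia sets}, arXiv:2607.22223.

\bibitem[R]{R} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem[V]{V} J. V\"ais\"al\"a, \emph{Bilipschitz and quasisymmetric extension properties}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{11} (1986), 239--274.

\bibitem[Z]{Z} M. \v{Z}eljko, \emph{Genus of a Cantor set}, Rocky Mountain J. Math. \textbf{35} (2005), 349--366.

\end{thebibliography}

\end{document}
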